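\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{titlepage}
\vspace*{4cm}
\begin{center}
{\Large\bf The Atick-Witten behavior of strings near a horizon at every genus}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1.5cm
\begin{abstract}
We show that the Atick-Witten law holds at every genus $g\geq2$ for bosonic strings on the cone $\mathbb C/\mathbb Z_N$, which describes Rindler space at inverse temperature $\beta=2\pi/N$. The integrand of $\beta F$ grows as $\beta^{1-2g}$, without the logarithm found at one loop. We express the leading coefficient as a convergent sum over closed geodesics, and we obtain the rest of the expansion with an exponentially small error after optimal truncation. We also prove the red-shift rule for the local density, with an error that is uniform in the temperature. This rule fixes the first correction but not the leading term, which lies within a few string lengths of the horizon. The type II integrand has an expansion of the same form, and only diagonal spin structures enter its leading power. The results hold uniformly on compact subsets of moduli space.
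\end{abstract}
\end{titlepage}

High temperature is one of the few regimes in which string perturbation theory can be examined to all orders. Atick and Witten \cite{ati} found that the genus $g$ free energy grows as $T^2(g_sT)^{2g-2}$. At fixed $g_sT$ the string therefore behaves like a two dimensional field theory.

A horizon exposes strings to unbounded local temperatures \cite{thoo}, and Emparan \cite{emp} proposed that the same behavior appears there as a dependence on the global temperature. He gave two one loop arguments. The first used the $N\log N$ growth of the amplitude on the orbifold $\mathbb C/\mathbb Z_N$ \cite{dab,low}. The second was a sum over the string spectrum, which agrees with an integral of the red-shifted flat space free energy \cite{bar}. He left open how the two are related, whether the red-shift rule is valid locally, and what happens when interactions are included.

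Later work related the large $N$ orbifold to type 0 strings by T-duality \cite{aps} and compared it with sums over fields \cite{he,mvz}. The continuation in $N$ was carried out for the annulus \cite{wit} and for the tachyonic part of the torus \cite{dm}. As far as we know, the explicit results on the temperature dependence stop at one loop.

Here we determine that dependence at every genus and to all orders in $1/N$. The two effects considered in Ref.~\cite{emp} turn out to be separate terms, which carry the same power of the temperature only on the torus. As in Ref.~\cite{ati}, the integrals over moduli space have infrared divergences. Our statements concern the integrands, and they can be integrated with any infrared cutoff that does not depend on $N$.

Let us first recall the flat space result. Let $\Sigma$ be a closed Riemann surface of genus $g\geq1$, with a basis of $H_1(\Sigma,\mathbb Z)$. For $x\in\mathbb R^{2g}$ let $a_x$ be the real harmonic one-form with periods $x$, and put
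\begin{equation}
Q(x)=\int_\Sigma a_x\wedge *a_x,\qquad |x|=Q(x)^{1/2}.
\end{equation}
The form $Q$ is positive and has determinant one, and the intersection matrix carries it into its inverse. On the torus, $Q(m,n)=|m\tau+n|^2/\tau_2$.

Write the genus $g$ vacuum amplitude of the bosonic string as $V_{26}\,g_s^{2g-2}\int d\mu_g$. A thermal circle of length $L$ multiplies the integrand by
\begin{equation}\label{theta}
\Theta(L)=\sum_{n\in\mathbb Z^{2g}}e^{-L^2Q(n)/4\pi\alpha'}
=\Big(\frac{4\pi^2\alpha'}{L^2}\Big)^g\,\Theta\Big(\frac{4\pi^2\alpha'}{L}\Big),
\end{equation}
where the second form follows by Poisson summation. Since $V_{26}$ contains a factor of $L$, the amplitude grows as $g_s^{2g-2}L^{1-2g}$ when $L\to0$. This is the Atick-Witten law.

Next consider euclidean Rindler space,
\begin{equation}
ds^2=\xi^2d\theta^2+d\xi^2+dx_\perp^2,\qquad \theta\sim\theta+\beta .
\end{equation}
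For $\beta=2\pi/N$ this is the orbifold $\mathbb R^{24}\times\mathbb C/\mathbb Z_N$. Its sectors are labelled by $x=n/N$, with $n\in\mathbb Z^{2g}$ taken modulo $N$. In the sector $x$ the complex coordinate $X$ acquires the phase $e^{2\pi i x\cdot[\gamma]}$ around a cycle $\gamma$. With $X=e^{2\pi i\int a_x}Y$, the action is $\langle Y,\Delta_xY\rangle/4\pi\alpha'$, where
\begin{equation}
\Delta_x=(d+2\pi i a_x)^\dagger(d+2\pi i a_x).
\end{equation}

Each complex mode contributes $4\pi^2\alpha'$ divided by its eigenvalue. The exception is the constant mode at $x=0$, which gives the area of the plane times the worldsheet area $|\Sigma|$. Relative to the flat integrand per unit area of the plane, a twisted sector thus has weight $\alpha'f(x)$, with
\begin{equation}\label{f}
f(x)=\frac{4\pi^2\det'\Delta_0}{|\Sigma|\,\det\Delta_x}.
\end{equation}
The Weyl anomaly cancels in this ratio, so $f$ depends only on the complex structure.

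The sum over sectors carries a factor $1/N$ at every genus, because the untwisted sector must give the flat vacuum energy density times the volume of the cone. Dropping that volume term, we have
\begin{equation}\label{W}
-\beta F_g=\alpha'V_{24}\,g_s^{2g-2}\int d\mu_g\,W(N),\qquad
W(N)=\frac1N{\sum_{n\bmod N}}'f(n/N).
\end{equation}
Primes on sums omit $n=0$. Our main result is the following.

\medskip\noindent
{\it For $g\geq2$, and for all integers $N\geq1$ and $K\geq2$,}
\begin{equation}\label{main}
\begin{gathered}
W(N)={\cal A}\,N^{2g-1}+E(1)\,N+\sum_{j=1}^{K-1}c_j\,N^{1-2j}+R_K(N),\\
|R_K(N)|\leq C^K(2K)!\,N^{1-2K}.
\end{gathered}
\end{equation}
{\it Here ${\cal A}=\int_{[0,1]^{2g}}f(x)\,dx$ is finite and positive, and $E(s)$ is the analytic continuation of the Epstein series $\sum_n'Q(n)^{-s}$. The $c_j$ are the regularized lattice sums, defined in Eq.~(\ref{zeta}), of the homogeneous terms of $f$ at $x=0$. The constant $C$ is uniform on compact subsets of moduli space.}
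\medskip

There is no logarithm, and no power between $N^{2g-1}$ and $N$. Taking $K$ to be a small multiple of $N$ leaves an error $O(e^{-cN})$ with $c>0$. In what follows $C$ and $c$ denote positive constants, independent of $N$ and $K$, which may change from line to line.

To prove Eq.~(\ref{main}) we need the analytic structure of $f$. The operators $\Delta_x$ are polynomial in $x$ and have a fixed principal part, so they form a holomorphic family with compact resolvent. For real $x$ the kernel consists of covariantly constant sections, and these exist only for $x\in\mathbb Z^{2g}$.

Near $x=0$ the lowest eigenvalue $\lambda(x)$ is simple and hence analytic. It is even, because complex conjugation takes $\Delta_x$ to $\Delta_{-x}$. The part of $\Delta_x$ linear in $x$ is $-4\pi i\,a_x\cdot\nabla$, which annihilates constants. Perturbation theory then gives the known result \cite{ps}
\begin{equation}\label{lam}
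\lambda(x)=\frac{4\pi^2}{|\Sigma|}\,Q(x)+O(|x|^4).
\end{equation}

The local heat coefficients do not depend on $x$, so that
\begin{equation}\label{heat}
\log\det\Delta_x={\rm const}
-\int_0^1\frac{dt}{t}\,{\rm Tr}\big(e^{-t\Delta_x}-e^{-t\Delta_0}\big)
-\int_1^\infty\frac{dt}{t}\,{\rm Tr}\,e^{-t\Delta_x}.
\end{equation}
By the method of images, the first trace is a sum over noncontractible classes $\gamma$ with coefficients $e^{2\pi ix\cdot[\gamma]}-1$. The Gaussian decay of the heat kernel makes the first integral entire in $x$.

The second integral is analytic near every real $x\notin\mathbb Z^{2g}$, since the spectrum stays in the right half plane when $x$ is slightly complex. Near $x=0$ the same is true once the lowest eigenvalue is removed. That eigenvalue contributes $\log\lambda$ plus an entire function of $\lambda$ to Eq.~(\ref{heat}). Thus $\det\Delta_x/\lambda(x)$ is analytic at the origin, where it equals $\det'\Delta_0$.

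It follows that $f$ is periodic, even, positive and real analytic away from the lattice, and that near the origin
\begin{equation}\label{floc}
f(x)=\frac{h(x)}{\lambda(x)}=\frac1{Q(x)}+O(1),
\end{equation}
with $h$ analytic. If we choose a metric that varies smoothly with the moduli, all bounds on these functions are locally uniform in moduli space.

The sum in Eq.~(\ref{W}) is therefore a Riemann sum with one singular point removed. Expansions of such sums to a fixed order are known in numerical analysis \cite{lyn}. We will need a version that allows for signs and bounds all the remainders, so we give a proof.

Put $d=2g\geq4$ and $\epsilon(n)=e^{2\pi i\nu\cdot n}$, with $\nu\in\{0,\frac12\}^d$. When $\nu\neq0$ we take $N$ odd. We call a function $\Phi$ {\it admissible} if it is even and real analytic away from $\mathbb Z^d$, obeys $\Phi(x+n)=\epsilon(n)\Phi(x)$, and near the origin has the form
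\begin{equation}\label{adm}
\Phi=h/\lambda^{r+1},\qquad h\ \mbox{analytic},\qquad h=O(|x|^{2r}),
\end{equation}
for some integer $r\geq0$. Then $\Phi=\sum_{j\geq0}\Phi_j$ near the origin, where $\Phi_j$ is homogeneous of degree $2j-2$ and is a polynomial divided by a power of $Q$. Define
\begin{equation}
D_N[u]={\sum_n}'\epsilon(n)\,u(n/N)-\delta_{\nu,0}N^d\int u\,dx,\qquad
\hat u(k)=\int u\,e^{-2\pi ik\cdot x}dx .
\end{equation}
For quasiperiodic $u$ the sum and the integrals run over one period, and $k\in\mathbb Z^d+\nu$. Otherwise they run over the whole space. Let $\chi$ be a smooth function of compact support that equals one near the origin, and set
\begin{equation}\label{zeta}
\zeta_\epsilon[\Phi_j]=\lim_{R\to\infty}D_1\big[\Phi_j\,\chi(\cdot/R)\big].
\end{equation}
{\it We claim that these limits exist, that they do not depend on $\chi$, and that for admissible $\Phi$ and $K\geq2$}
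\begin{equation}\label{sum}
\Big|D_N[\Phi]-\sum_{j<K}\zeta_\epsilon[\Phi_j]\,N^{2-2j}\Big|\leq C^K(2K)!\,N^{2-2K}.
\end{equation}
The proof has three steps.

\smallskip\noindent
(a) Consider the cone of points $z=x+iy$ with $|y|\leq|x|/2$, on which ${\rm Re}\,Q(z)\geq\frac34|x|^2$. By Eqs.~(\ref{lam}) and (\ref{adm}) there is a $b>0$ such that $t^2\Phi(tz)$ is holomorphic and uniformly bounded for $|t|\leq2b$ and $|x|=1$. We take $b$ smaller than half the length of the shortest lattice vector. Cauchy's inequality gives $|\Phi_j(z)|\leq C(2b)^{-2j}|x|^{2j-2}$ on the whole cone. Summing geometric series, we obtain
\begin{equation}\label{cauchy}
\begin{aligned}
\Big|\Phi(z)-\sum_{j<K}\Phi_j(z)\Big|&\leq Cb^{-2K}|x|^{2K-2}\qquad(|x|\leq b),\\
\Big|\sum_{j<K}\Phi_j(z)\Big|&\leq Cb^{-2K}|x|^{2K-2}\qquad(|x|\geq b).
\end{aligned}
\end{equation}

\noindent
(b) Let $k\neq0$, let $|k|$ be its dual norm, and let $e$ be the unit vector with $k\cdot e=|k|$. In $\hat\Phi(k)$ we move the integration to the contour
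\begin{equation}
z=x-i\kappa\min\{b,{\rm dist}(x,\mathbb Z^d)\}\,e .
\end{equation}
Here $0<\kappa\leq\frac12$ is small enough that $\Phi$ stays holomorphic away from the lattice during the deformation, for every $e$. There is no boundary term at the origin, since $\Phi=O(|x|^{-2})$ and $d\geq4$.

The transform $\hat\Phi_j(k)$ is homogeneous of degree $2-2j-d$. It is the limit as $\eta\to0^+$ of the transform of $\Phi_je^{-\eta Q}$. Since ${\rm Re}\,Q>0$ on the cone, we can move that integral to $z=x-i\kappa|x|e$ and then put $\eta=0$. The two contours agree for $|x|\leq b$, and their Jacobians are bounded by $2$. Therefore Eq.~(\ref{cauchy}) gives
\begin{align}
\Big|\hat\Phi(k)-\sum_{j<K}\hat\Phi_j(k)\Big|
&\leq Ce^{-2\pi\kappa b|k|}+Cb^{-2K}\int|x|^{2K-2}e^{-2\pi\kappa|k||x|}\,dx\nonumber\\
&\leq C^K(2K)!\,|k|^{2-2K-d}.\label{four}
\end{align}
For the first term we used $e^{-y}\leq p!\,y^{-p}$ with $p=2K+d-2$.

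\smallskip\noindent
(c) Let $M=(\mathbb Z^d+\nu)\setminus\{0\}$. Suppose that $u$ is quasiperiodic or of compact support, that it is continuous with $u(0)=0$, and that $\hat u(k)=O(|k|^{-d-2})$. Then Poisson's formula reads
\begin{equation}\label{pois}
D_N[u]=N^d\sum_{m\in M}\hat u(Nm).
\end{equation}

Split $(1-\chi)\Phi_j$ into smooth pieces supported on dyadic shells. By scaling, the transform of the piece at radius $R$ is $R^{2j-2+d}$ times a fixed rapidly decreasing function of $Rk$. A similar bound holds when $1-\chi$ is replaced by the difference of two cutoffs whose sizes are of order $R$. Hence the limit in Eq.~(\ref{zeta}) exists and is independent of $\chi$. Moreover, the transform $T_j(k)$ of $(1-\chi)\Phi_j$ decays faster than any power. Applying Eq.~(\ref{pois}) to each shell and using homogeneity, we find
\begin{equation}\label{shell}
N^{2-2j}\zeta_\epsilon[\Phi_j]=D_N[\chi\Phi_j]+N^d\sum_{m\in M}T_j(Nm).
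\end{equation}
For $j\geq2$, Eq.~(\ref{pois}) also applies to $\chi\Phi_j$, and so $\zeta_\epsilon[\Phi_j]=\sum_{m\in M}\hat\Phi_j(m)$.

Now take $\chi$ supported in $|x|<b$, and let $u$ be $\Phi$ minus the quasiperiodic extension of $\chi(\Phi_0+\Phi_1)$. This function is continuous and vanishes at the origin. Its transform is $\hat\Phi-\hat\Phi_0-\hat\Phi_1+T_0+T_1$, which is $O(|k|^{-d-2})$ by Eq.~(\ref{four}). Combining Eqs.~(\ref{pois}) and (\ref{shell}), we arrive at the exact formula
\begin{equation}\label{exact}
D_N[\Phi]=\zeta_\epsilon[\Phi_0]\,N^2+\zeta_\epsilon[\Phi_1]
+N^d\sum_{m\in M}\big(\hat\Phi-\hat\Phi_0-\hat\Phi_1\big)(Nm).
\end{equation}
Inserting Eq.~(\ref{four}) proves Eq.~(\ref{sum}), because $\sum_{m\in M}|m|^{2-2K-d}\leq C^K$ for $K\geq2$.

\medskip
By Eq.~(\ref{floc}), $f$ is admissible with $\nu=0$, $r=0$ and $f_0=1/Q$. It is integrable because $d\geq4$. Dividing Eq.~(\ref{sum}) by $N$ gives Eq.~(\ref{main}) with $c_j=\zeta_1[f_j]$, once we know that $\zeta_1[1/Q]=E(1)$.

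To see this, replace $1/Q$ by $Q^{-s}$ in Eq.~(\ref{zeta}) and define the integral by continuation in $s$. The sum over shells converges locally uniformly for all $s$, so the limit is meromorphic. For ${\rm Re}\,s>g$ the integral scales as $R^{2g-2s}$ and drops out, leaving the Epstein series. This completes the proof of Eq.~(\ref{main}).

The leading coefficient can be written in terms of the geometry of $\Sigma$. Choose the hyperbolic metric, for which $|\Sigma|=4\pi(g-1)$. Let $\gamma$ run over the oriented primitive closed geodesics, with lengths $l_\gamma$. For $s>1$ the twisted Selberg zeta function is
\begin{equation}
Z(s,x)=\prod_\gamma\prod_{k\geq0}\big(1-e^{2\pi ix\cdot[\gamma]}e^{-(s+k)l_\gamma}\big).
\end{equation}
The trace formula gives $\det(\Delta_x+s(s-1))=U(s)Z(s,x)$, where $U$ is independent of $x$ and is continuous and nonzero at $s=1$ \cite{sel}. Hence
\begin{equation}
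f(x)=\frac{\pi}{g-1}\,\frac{Z'(1,0)}{Z(1,x)} .
\end{equation}

For $s>1$ we expand $1/Z(s,x)$ with Euler's identity
\[
\prod_{k\geq0}\frac1{1-ty^k}=\sum_{m\geq0}\frac{t^m}{(1-y)\cdots(1-y^m)}.
\]
The integral over $x$ selects the terms of total homology zero. Now let $s$ decrease to $1$. The series has positive terms and converges monotonically. The shift by $s(s-1)$ multiplies the integrands in Eq.~(\ref{heat}) by $e^{-s(s-1)t}$, so $1/Z(s,x)\leq Cf(x)$ for $1<s\leq2$, and the integral converges by domination. The result is
\begin{equation}\label{geod}
{\cal A}=\frac{\pi Z'(1,0)}{g-1}
\sum_{\sum m_\gamma[\gamma]=0}\ \prod_\gamma
\frac{e^{-m_\gamma l_\gamma}}{(1-e^{-l_\gamma})\cdots(1-e^{-m_\gamma l_\gamma})},
\end{equation}
where the $m_\gamma$ are nonnegative integers, almost all zero. In particular ${\cal A}>\pi Z'(1,0)/(g-1)$ on all of moduli space. The use of Fourier coefficients of twisted determinants to count loop configurations by homology is familiar from the work of Le Jan \cite{lej}.

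Several comments on Eq.~(\ref{main}) are in order:

\begin{itemize}

\item[-]
Restricting the moduli to a fixed compact region ${\cal K}$, we obtain
\begin{equation}
-\beta F_g=\alpha'V_{24}\,N\,(g_sN)^{2g-2}
\Big[\int_{\cal K}d\mu_g\,{\cal A}+O(N^{2-2g})\Big].
\end{equation}
This is the Atick-Witten law with $L$ replaced by $\beta$. It includes the replacement of $g_s$ by the effective coupling $g_s/\beta$, which a one loop calculation cannot detect.

\item[-]
On the torus $f$ is not integrable, but Eq.~(\ref{floc}) still holds. Summing $1/Q$ over one period gives $W=2\pi N\log N+O(N)$, which is Dabholkar's result \cite{dab}. In our normalization, the Hamiltonian formula of Ref.~\cite{emp} is $W=N\sum_n'1/Q(n)$, that is, the second term of Eq.~(\ref{main}). This lattice sum diverges on the torus because $E(s)$ has its pole at $s=g$. The logarithm thus marks the one genus at which the first two terms of Eq.~(\ref{main}) have the same power. At higher genus the Hamiltonian term is smaller by a factor $N^{2-2g}$.

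\item[-]
Ref.~\cite{emp} expected the temperature dependence to survive at non-integer $N$. This is true of any continuation in the class for which Carlson's theorem gives uniqueness. Suppose that $W$ extends holomorphically to ${\rm Re}\,N\geq1$, with exponential type, and with type less than $\pi$ along the boundary line. Cartwright's theorem \cite{boas} states that a function in this class which is bounded on the positive integers is bounded for real $N\geq1$. Applied to $N^{2K-1}R_K(N)$, it shows that $R_K=O(N^{1-2K})$ for real $N\to\infty$ and every $K$. No term of the expansion can change.

\end{itemize}

We now compare these results with the red-shift argument \cite{bar}. Its validity was questioned in Ref.~\cite{emp} on two counts:

\noindent (i) It is unclear how to define a local density for strings, which cannot be confined to a box.

\noindent (ii) Global thermality does not imply that the density is the flat one at the local inverse temperature $\beta\xi$.

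Both points can be settled on a fixed worldsheet of any genus $g\geq1$. For (i) we measure the position of the string instead of confining it. Let $w\geq0$ be a smooth function supported in a disc of $\Sigma$, with $\int w=1$. The field $X$ is single valued on the disc, and $\xi=|\int wX|$ does not depend on the choice of branch. We take $\xi$ as the distance from the horizon.

In a twisted sector, $\int wX$ is a centered complex Gaussian variable with variance $\alpha'/\pi q(x)$, where
\begin{equation}
\frac1{q(x)}=4\pi^2\langle w_x,\Delta_x^{-1}w_x\rangle,\qquad
w_x=w\,e^{-2\pi i\int a_x}.
\end{equation}
The function $q$ is periodic and even, and it is positive and analytic away from the lattice. Separating the lowest mode near $x=0$ gives $\langle w_x,\Delta_x^{-1}w_x\rangle=(1+O(|x|^2))/(|\Sigma|\lambda)$, with an analytic numerator. Therefore $q$ and $fq$ are analytic on the whole torus of twists, and
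\begin{equation}\label{q}
q=Q+O(|x|^4),\qquad fq=1+O(|x|^2).
\end{equation}

Multiply the weight $\alpha'f$ by the Gaussian probability density and sum over sectors. The factor $1/N$ converts areas on the plane into areas on the cone. The integrand per unit area of the cone, in units of the flat vacuum integrand, is then
\begin{equation}\label{rho}
\rho_N(\xi)=\sum_{n\bmod N}(fq)(n/N)\;e^{-\pi\xi^2q(n/N)/\alpha'}.
\end{equation}
The term $n=0$ equals one and is the untwisted sector. The rest integrates to the global result,
\begin{equation}
\alpha'W(N)=\int_0^\infty\beta\xi\,d\xi\,\big[\rho_N(\xi)-1\big].
\end{equation}
The answer to (ii) is the following. {\it For all $N\geq1$ and $\xi\geq\sqrt{\alpha'}$,}
\begin{equation}\label{local}
\Big|\frac{\rho_N(\xi)}{\Theta(\beta\xi)}-1\Big|\leq C\,\frac{\alpha'}{\xi^2},
\end{equation}
{\it where $C$ depends only on $\Sigma$ and $w$.}

To prove it, put $s=\pi\xi^2/\alpha'$, so that $\Theta(\beta\xi)=\sum_ne^{-sQ(n/N)}$. Choose the representatives $x=n/N$ in Eq.~(\ref{rho}) to lie in the Voronoi cell of the origin. On that cell $q\geq cQ$ for some $0<c\leq1$, and Eq.~(\ref{q}) gives
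\begin{equation}
\big|fq\,e^{-sq}-e^{-sQ}\big|\leq C(Q+sQ^2)\,e^{-csQ}\leq\frac Cs\,e^{-csQ/2}.
\end{equation}
At the remaining points $n/N$ the form $Q$ is bounded below by a positive constant, so $e^{-sQ}$ obeys the same final bound. Summing over $n$, we find
\begin{equation}
|\rho_N(\xi)-\Theta(\beta\xi)|\leq\frac Cs\,\Theta\big(\beta\xi\sqrt{c/2}\big).
\end{equation}
By Eq.~(\ref{theta}), $L^{2g}\Theta(L)$ increases with $L$. The last theta function is thus at most $(2/c)^g\Theta(\beta\xi)$, which proves Eq.~(\ref{local}).

The red-shift rule therefore holds many string lengths from the horizon, however high the local temperature, and the choice of $w$ affects only the error. If $N\to\infty$ at fixed $\beta\xi$ before the moduli are integrated, we recover the flat thermal integrand, and with it the flat Hagedorn value of $\beta\xi$.

The rule does not, however, determine the leading term of the free energy. At fixed $\xi$, Eq.~(\ref{rho}) is the Riemann sum of a smooth function, so
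\begin{equation}
\lim_{N\to\infty}N^{-2g}\rho_N(\xi)=p(\xi)\equiv\int fq\,e^{-\pi\xi^2q/\alpha'}\,dx .
\end{equation}
For $g\geq2$ we have $\int_0^\infty2\pi\xi\,p(\xi)\,d\xi=\alpha'{\cal A}$, while Eq.~(\ref{local}) shows that $p(\xi)\simeq(\alpha'/\xi^2)^g$ at large $\xi$. The fraction of the leading term that lies beyond $\xi$ thus falls as $(\alpha'/\xi^2)^{g-1}$. This term comes from a layer of string thickness, in which the local temperature is of order $N/\sqrt{\alpha'}$.

Suppose instead that we integrate the red-shifted density down to a wall at a fixed distance $\xi_0$. Use Eq.~(\ref{theta}) at small $t$ in the Mellin representation
\[
\pi^{-s}\Gamma(s)E(s)=\int_0^\infty dt\;t^{s-1}{\sum_n}'e^{-\pi tQ(n)},
\]
and continue to $s=1$. For $g\geq2$ this gives
\begin{multline}
\frac1{\alpha'}\int_{\xi_0}^\infty\beta\xi\,d\xi\,\big[\Theta(\beta\xi)-1\big]\\
=\frac{\pi}{g-1}\Big(\frac{\alpha'}{\xi_0^2}\Big)^{g-1}N^{2g-1}
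+E(1)\,N+\frac{\pi\xi_0^2}{\alpha'N}+O(e^{-cN^2}).
\end{multline}
The term linear in $N$ agrees exactly with Eq.~(\ref{main}). The leading coefficient depends on the position of the wall, and string theory replaces it by the finite quantity in Eq.~(\ref{geod}).

The same method applies to the type II string at $g\geq2$. For odd $N$ the orbifold is generated by a rotation through $4\pi/N$, which has order $N$ on spinors \cite{dab}. Its sectors are $x=2n/N$. We work on a patch of moduli space, with picture changing operators at distinct points that avoid spurious poles \cite{pco}. Let $\Phi_{\delta\tilde\delta}(x)$ be the integrand for left and right spin structures $\delta$ and $\tilde\delta$, including its GSO factor.

The ghosts and the untwisted directions do not depend on $x$, and the twisted fields are inserted only through supercurrents. By Wick's theorem, $\Phi_{\delta\tilde\delta}$ is a finite sum of terms. Each is the product of a factor independent of $x$, the function $f(x)$, some propagators of derivatives of $X$ at distinct points, and a twisted fermion correlator. The dependence of this correlator on $x=(x',x'')$ is \cite{bos}
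\begin{equation}\label{ferm}
\vartheta[\delta](u+v)\,\overline{\vartheta[\tilde\delta](u+\tilde v)}\,
\exp\big[-2\pi x'\cdot{\rm Im}\,\Omega\,x'+2\pi ix'\cdot(v-\overline{\tilde v})\big].
\end{equation}
Here $\Omega$ is the period matrix, $u=\Omega x'+x''$, and $v,\tilde v$ are the Abel images of the degree zero divisors formed by the insertions.

The expression (\ref{ferm}) extends to an entire function of $x$. Under an integer shift $x\to x+n$, the transformation law of the theta functions multiplies it by
\begin{equation}\label{sign}
\epsilon(n)=\exp2\pi i\big[(\delta'-\tilde\delta')\cdot n''-(\delta''-\tilde\delta'')\cdot n'\big].
\end{equation}
This character is trivial exactly when $\delta=\tilde\delta$.

The bosonic factors are periodic, and analytic away from the lattice. Near $x=0$ the propagator is the product of two lowest eigenfunctions divided by $\lambda$, plus an analytic part. The lowest eigenfunction is constant at $x=0$, so its covariant derivative is $O(|x|)$. Each differentiated propagator is therefore an analytic function of order $|x|^2$ divided by $\lambda$. It follows that the even part of $\Phi_{\delta\tilde\delta}$, which is all that contributes to the sum over sectors, is admissible.

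Finally, write $2n=m+Ne$ with $m$ in a fixed set of representatives modulo $N$. Since $N$ is odd, $m$ runs over all residues and $e\equiv m\bmod2$. Thus
\[
\Phi_{\delta\tilde\delta}(2n/N)=\epsilon(m)\,\Phi_{\delta\tilde\delta}(m/N),
\]
and the sign $\epsilon(m)$ is the thermal phase of Ref.~\cite{ati}. Eq.~(\ref{sum}) now gives
\begin{multline}\label{typeII}
\frac1N\sum_{\delta,\tilde\delta}{\sum_{n\bmod N}}'\Phi_{\delta\tilde\delta}(2n/N)
=N^{2g-1}\sum_\delta\int_{[0,1]^{2g}}\Phi_{\delta\delta}\,dx\\
+\sum_{j<K}N^{1-2j}\sum_{\delta,\tilde\delta}\zeta_\epsilon[(\Phi_{\delta\tilde\delta})_j]
+O\big(C^K(2K)!\,N^{1-2K}\big).
\end{multline}
Only the diagonal sum over spin structures, that of the type 0 string, contributes to the Atick-Witten power. All other terms are at most of order $N$. This confirms, genus by genus, the type 0 description of the large $N$ limit suggested by T-duality \cite{aps}.

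Some questions remain open. (i) Our constants are not uniform at the boundary of moduli space, and we have not treated the tachyon and tadpole divergences that arise there, or the sphere contribution. (ii) We have not constructed a continuation in $N$ for $g\geq2$, so we draw no conclusion about the entropy at $\beta=2\pi$. (iii) The coefficients in Eq.~(\ref{typeII}) depend on the positions of the picture changing operators in the usual way. In contrast with the bosonic case, we have not shown that the leading one is nonzero.

To summarize, the Atick-Witten behavior at a horizon, first suggested on the basis of one loop estimates, holds for the bosonic integrand at every higher genus. It has an explicit positive coefficient and a complete expansion in $\beta$ with controlled remainders. The leading term is due to a string-sized layer at the horizon. Outside that layer the red-shift rule is valid, and it accounts exactly for the first correction.

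\end{document}
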